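# How negative can a specific heat be? Sharp bounds from dissipation and relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat capacity $C$ of a driven system, defined from the excess heat, can be negative. For finite Markov jump processes under local detailed balance, we determine when that happens and by how much. At fixed transition rates, $C$ is a quadratic function of the energy landscape, which gives a necessary and sufficient condition for negativity. Let $\sigma$ be the entropy production rate, $D$ the diffusion constant of the entropy flux, $\delta$ the spread of the activation barriers and $\tau$ the relaxation time. Let $\kappa$ be $\tau$ times the largest local entropy production rate. For $\kappa<4$ we prove that
$$C\ \ge\ -\frac{\tau\,\big(\sqrt{D-\sigma}+\beta\delta\sqrt\sigma\,\big)^2}{4-\kappa},$$
whatever the energies and the number of states. The bound is sharp, and so is the threshold. Above $\kappa=4$, the heat capacity can tend to $-\infty$ while the mean dissipation tends to zero. A second form of the bound applies to strongly driven systems, including weakly interacting spins in any volume.

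## I. Introduction

In the canonical ensemble, the heat needed to warm a system is fixed by its energy fluctuations: $C=\beta^2\,\mathrm{Var}\,E$, with $k_B=1$. The heat capacity is then nonnegative because a single function, the energy, governs both the exchanged heat and the occupation of the states.

A driven system dissipates all the time. Its heat capacity is defined from the heat absorbed in excess of that steady flux when the bath is slowly warmed [1,2]. Negative values appear in simple models [2,3], and recently in a model of a molecular thermometer [4]. Pešek, Boksenbojm and Netočný [3] left open how this heat capacity relates to nonequilibrium fluctuations, and whether it obeys general lower bounds.

The closest work is that of Bogers, Khodabandehlou and Maes [5]. They write $C$ as the covariance of the quasipotential (the Clausius side) with the temperature derivative of the log-occupation (the Boltzmann side). They also give a sufficient condition for $C\le0$ in terms of effective temperatures. It amounts to asking that, on heating, no state gains occupation except one minimizer of the quasipotential. That condition is not necessary, it requires the thermal response of every occupation, and it does not limit the size of $C$.

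Other known results cover the first order around equilibrium [6], the zero-temperature limit [7], and the size of the quasipotential [8]. There are also bounds on different responses: of occupations to changes of rates [9], of the mean energy to temperature [10], and of state observables at finite frequency [11]. To our knowledge, none of them answers the question of [3]. We answer it here for finite jump processes, with optimal constants.

Section II gives the setup. Section III writes the heat capacity as a quadratic form plus a linear term, and derives the exact criterion for negativity. Section IV contains the main result, Theorem IV.3: the lower bounds, a two-sided replacement for $C=\beta^2\mathrm{Var}\,E$, and a bound on the separation between the Clausius and Boltzmann sides. Theorem IV.4 states their sharpness. Section V treats two-level systems, weak driving and interacting spins. The longer computations are in the appendices.

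## II. Nonequilibrium heat capacity

We consider an irreducible Markov jump process on a finite set $K$ with at least two states. A transition $e$ leads from $e^-$ to $e^+$ and has a reverse $\bar e\neq e$. Parallel channels are allowed, and so are loops, i.e., reactions that return to the same state. For a function $g$ on $K$ we write
$$\nabla_e g=g(e^+)-g(e^-),\qquad \bar g_e=\tfrac12\big[g(e^+)+g(e^-)\big].$$

The rates $k_e>0$ are smooth in $\beta=1/T$ and satisfy local detailed balance [12]. We define the barriers $\Delta_e$ alongside:
$$\log\frac{k_e}{k_{\bar e}}=\beta q_e+\nabla_e\theta,\qquad \Delta_e=-\partial_\beta\log\sqrt{k_ek_{\bar e}} .\tag{II.1}$$
Here $q_e=-q_{\bar e}$ is the heat given to the bath and $\theta(x)$ is the internal entropy of state $x$. Both are independent of $T$. The models of [5] have $\theta=0$ and no loops, and Appendix B shows that our bounds remain sharp in that class.

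The generator is $Lg(x)=\sum_{e^-=x}k_e\nabla_eg$, with stationary distribution $\rho$. We write $\langle\cdot\rangle$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the expectation, scalar product and norm in $L^2(\rho)$. A function is centered if its expectation is zero, and $L$ is invertible on centered functions.

The expected heat flux is $\mathcal P(x)=\sum_{e^-=x}k_eq_e$. The quasipotential $V$ is the centered solution of $LV+\mathcal P-\langle\mathcal P\rangle=0$. As in [2,5], the heat capacity is
$$C=-\langle\partial_TV\rangle=\langle\psi,\chi\rangle,\qquad \chi=\beta V,\qquad \psi=T\,\partial_T\log\rho .\tag{II.2}$$
The Clausius side $\chi$ and the Boltzmann side $\psi$ are both centered. They coincide in equilibrium.

**Dissipation.** From the stationary fluxes $f_e=\rho(e^-)k_e$ we form currents, conductances and forces:
$$j_e=f_e-f_{\bar e},\qquad c_e=\tfrac12(f_e+f_{\bar e}),\qquad F_e=\log(f_e/f_{\bar e}).$$
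A sum $\sum$ without subscript runs once over each pair $\{e,\bar e\}$. Stationarity and the identity $j=2c\tanh(F/2)$ give
$$\sum j\nabla g=0\ \text{ for all }g,\qquad j_e^2/c_e\le j_eF_e .\tag{II.3}$$
The mean and the local entropy production rates are
$$\sigma=\sum jF=\beta\langle\mathcal P\rangle,\qquad s(x)=\frac1{2\rho(x)}\sum_{e^-=x}j_eF_e,\qquad\langle s\rangle=\sigma .$$

Let $Q_t$ be the heat released up to time $t$ in the stationary process, and put
$$D=\lim_{t\to\infty}\frac{\mathrm{Var}(\beta Q_t)}{2t},\qquad h_e=\beta q_e+\nabla_e\chi .$$
The equation for $V$ says that $\sum_{e^-=x}k_eh_e=\sigma$ for every $x$. Hence $\beta Q_t+\chi(X_t)-\chi(X_0)-\sigma t$ is a martingale with jumps $h_e$. Computing its variance, and using (II.3), we get
$$D=\sum c\,h^2,\qquad \sum jh=\sigma .\tag{II.4}$$

The spread $\delta$ of the barriers is their standard deviation when each channel is weighted by its entropy production:
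$$\bar\Delta=\frac1\sigma\sum jF\Delta,\qquad \delta^2=\frac1\sigma\sum jF\,(\Delta-\bar\Delta)^2 .$$
We set $\delta=0$ if $\sigma=0$. In all cases $\delta\le\frac12(\max\Delta-\min\Delta)$.

**Relaxation.** Since $f_e=c_e+j_e/2$, the generator splits as $L=A-S$, where
$$\langle g,Su\rangle=\mathcal E(g,u):=\sum c\,\nabla g\,\nabla u,\qquad \langle g,Au\rangle=\sum j\,\bar g\,\nabla u .\tag{II.5}$$
The operator $S$ is symmetric, and $A$ is antisymmetric by (II.3). We abbreviate $\mathcal E(g)=\mathcal E(g,g)$.

Let $\lambda=1/\tau$ be the smallest nonzero eigenvalue of $S$. Equivalently, $\tau$ is the smallest time for which $\mathrm{Var}(e^{tL}g)\le e^{-2t/\tau}\mathrm{Var}\,g$ holds for all $g$ and $t\ge0$. We define
$$\kappa=\tau\,s_{\max},\qquad s_{\max}=\max_xs(x),$$
and
$$\mathcal B(g)=-\mathcal E(g,Lg),\qquad \gamma=\min_{g\text{ nonconstant}}\frac{\mathcal B(g)}{\mathcal E(g)} .\tag{II.6}$$
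Thus $\gamma$ is the best rate in $\mathcal E(e^{tL}g)\le e^{-2\gamma t}\mathcal E(g)$. It is an integrated Bakry–Émery constant [13,14], used here without reversibility, and it may be negative. Testing (II.6) on the slowest eigenfunction of $S$ gives $\gamma\le\lambda$. Equality holds if $A=0$.

## III. Heat capacity as a quadratic form

Introduce the linear functional
$$\ell(g)=\sum\big(c\,h-\beta\Delta\, j\big)\nabla g ,\tag{III.1}$$
and let $U=\int_0^\infty e^{tL}\chi\,\mathrm dt$ be the centered solution of $-LU=\chi$.

**Proposition III.1.** *For every function $g$,*
$$\langle\psi,-Lg\rangle=\mathcal E(\chi,g)-\ell(g).\tag{III.2}$$
*In particular,*
$$C=\mathcal B(U)-\ell(U).\tag{III.3}$$

*Proof.* We differentiate the stationarity condition, as in standard response theory [15]. By (II.1), $T\partial_T\log k_e=\beta\Delta_e-\beta q_e/2$. Apply $T\partial_T$ to $\sum_ef_e\nabla_eg=0$, where the sum is over all transitions and $g$ is fixed. Grouping $e$ with $\bar e$ gives
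$$\langle\psi,Lg\rangle+\beta\sum\Delta\,j\nabla g-\beta\sum c\,q\nabla g=0 .$$
Substituting $\beta q=h-\nabla\chi$ gives (III.2). Taking $g=U$ and using (II.2) gives (III.3). ∎

The reason for this particular splitting is that neither $\mathcal B$ nor $\ell$ depends on the energies of the states. To make that precise, fix the inverse temperature $\beta_0$ at which $C$ is measured. For any function $G$ on $K$, define the *change of landscape*
$$k^G_e(\beta)=k_e(\beta)\,e^{-(\beta-\beta_0)\nabla_eG/2}.\tag{III.4}$$
These rates satisfy (II.1) with $q^G=q-\nabla G$, with $\theta^G=\theta+\beta_0G$, and with the same barriers. Physically, the energy of state $x$ is raised by $G(x)$, and its internal entropy compensates so that the rates at $\beta_0$ stay the same.

At $\beta_0$ the new quasipotential is $V+G-\langle G\rangle$, so $h$ is unchanged. Therefore $\mathcal B$, $\ell$, $\sigma$, $D$, $\delta$, $\tau$, $\kappa$ and $\gamma$ are the same for all landscapes. The map $G\mapsto U$ is an affine bijection from landscapes, modulo constants, onto centered functions.

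**Theorem III.2 (criterion for negativity).** *Fix the temperature and let the landscape vary as in (III.4).*

1. *If $\gamma>0$, there is a unique centered $U_*$ that minimizes $\mathcal B-\ell$, and*
$$C=\mathcal B(U-U_*)-\mathcal B(U_*).$$
*Hence $C<0$ if and only if $\mathcal B(U-U_*)<\mathcal B(U_*)$. These landscapes form an open ellipsoid, which is empty only if $\ell=0$. The minimum of $C$ is $-\mathcal B(U_*)$.*
2. *If $\gamma<0$, then $C$ is unbounded below.*
3. *We have $C\ge0$ for every landscape if and only if $\gamma\ge0$ and $\ell=0$.*

*Proof.* If $\gamma>0$, then $\mathcal B$ is positive definite on centered functions, and part 1 follows by completing the square in (III.3). If $\gamma<0$, take $U$ to be a large multiple of a centered $g$ with $\mathcal B(g)<0$.

For part 3, sufficiency is immediate from (III.3), and $\gamma\ge0$ is necessary by part 2. If $\ell(g)>0$ for some centered $g$, then a small positive multiple of $g$ gives $C<0$. ∎

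There are thus two mechanisms for negativity. The linear term makes $C$ negative on a set of landscapes that is bounded when $\gamma>0$. A loss of positivity of $\mathcal B$ makes $C$ negative without bound.

## IV. Negative heat capacity via dissipation and relaxation

We now estimate the two terms of (III.3). The linear term is controlled by
$$R=\sqrt{D-\sigma}+\beta\,\delta\sqrt\sigma .\tag{IV.1}$$

**Lemma IV.1.** *We have $D\ge\sigma$, and $|\ell(g)|\le R\sqrt{\mathcal E(g)}$ for all $g$.*

*Proof.* By (II.3) and (II.4),
$$0\le\sum c\,(h-j/c)^2=D-2\sigma+\sum j^2/c\ \le\ D-\sigma .\tag{IV.2}$$
Because $\sum j\nabla g=0$, we may write
$$\ell(g)=\sum c\,(h-j/c)\nabla g-\beta\sum(\Delta-\bar\Delta)\,j\nabla g .$$
Apply the Cauchy–Schwarz inequality to each sum. The first is then bounded using (IV.2), and the second using $\sum(\Delta-\bar\Delta)^2j^2/c\le\sigma\delta^2$. ∎

The inequality $D\ge\sigma$ is the known thermodynamic uncertainty relation for the heat [16,17]. For diffusions, the excess $D-\sigma$ was related in [18] to fluctuations of the local entropy production. The lemma shows that this excess also limits the thermal response.

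For the quadratic term we bound $A$ by the entropy production, an idea also used in [19,20].

**Lemma IV.2.** *For all $g$, we have $\|Ag\|^2\le s_{\max}\,\mathcal E(g)$. Moreover, with $u=-Lg$,*
$$\mathcal E(g)\le\tau\|u\|^2,\qquad \big|\mathcal B(g)-\|u\|^2\big|\le\frac{\sqrt\kappa}{2}\|u\|^2,\qquad \mathcal B(g)\ge\frac{4-\kappa}{4\tau}\,\mathcal E(g).\tag{IV.3}$$

*Proof.* By (II.5), $Ag(x)=\frac1{2\rho(x)}\sum_{e^-=x}j_e\nabla_eg$. The Cauchy–Schwarz inequality and (II.3) give
$$\rho(x)\,\big(Ag(x)\big)^2\le\frac{s(x)}2\sum_{e^-=x}c_e(\nabla_eg)^2 .$$
Summing over $x$ proves the first claim.

For the rest we may take $g$ centered. Put $a^2=\lambda\mathcal E(g)$. Since $\langle g,u\rangle=\mathcal E(g)$ and $\lambda\|g\|^2\le\mathcal E(g)$,
$$\|u-\lambda g\|^2=\|u\|^2-2a^2+\lambda^2\|g\|^2\le\|u\|^2-a^2=:b^2 .$$
In particular $b^2\ge0$, which is the first inequality in (IV.3).

Next, $Sg=u+Ag$ and $\langle Ag,g\rangle=0$, so
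$$\mathcal B(g)=\langle Sg,u\rangle=\|u\|^2+\langle Ag,\,u-\lambda g\rangle .$$
As $\|Ag\|\le\sqrt\kappa\,a$, this gives
$$\big|\mathcal B(g)-(a^2+b^2)\big|\le\sqrt\kappa\,ab .$$
The two remaining inequalities follow from $2ab\le a^2+b^2$ and from $b^2-\sqrt\kappa\,ab\ge-\kappa a^2/4$. ∎

**Theorem IV.3 (main result).** *Consider any process as in Section II, at any temperature.*

1. *If $\gamma>0$, then*
$$C\ \ge\ -\frac{R^2}{4\gamma}.\tag{IV.4}$$
2. *We always have $\gamma\ge\lambda-s_{\max}/4$. In particular, if $\kappa<4$, then*
$$\boxed{\ C\ \ge\ -\frac{\tau\,\big(\sqrt{D-\sigma}+\beta\delta\sqrt\sigma\,\big)^2}{4-\kappa}\ }\tag{IV.5}$$
3. *Without any condition on $\gamma$ or $\kappa$,*
$$\big|\,C-\beta^2\mathrm{Var}\,V\,\big|\le\frac{\sqrt\kappa}2\,\beta^2\mathrm{Var}\,V+R\sqrt{\tau\beta^2\mathrm{Var}\,V},\tag{IV.6}$$
$$\|\psi-\chi\|\le\sqrt\kappa\,\|\chi\|+R\sqrt\tau .\tag{IV.7}$$

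*Proof.* By (III.3) and Lemma IV.1,
$$C\ge\gamma\,\mathcal E(U)-R\sqrt{\mathcal E(U)}\ge-\frac{R^2}{4\gamma},$$
which is part 1. Part 2 then follows from the last inequality in (IV.3).

For (IV.6), apply Lemma IV.2 with $g=U$ and $u=\chi$. Use $\|\chi\|^2=\beta^2\mathrm{Var}\,V$ and $|\ell(U)|\le R\sqrt\tau\,\|\chi\|$.

For (IV.7), subtract $\langle\chi,-Lg\rangle=\mathcal E(\chi,g)-\langle\chi,Ag\rangle$ from (III.2):
$$\langle\psi-\chi,-Lg\rangle=\langle\chi,Ag\rangle-\ell(g).$$
Choose $g$ with $-Lg=\psi-\chi$. The left side is $\|\psi-\chi\|^2$. By the two lemmas, the right side is at most $\big(\sqrt{s_{\max}}\,\|\chi\|+R\big)\sqrt\tau\,\|\psi-\chi\|$. ∎

In equilibrium $\kappa=R=0$, and the theorem reduces to $\psi=\chi$ and $C=\beta^2\mathrm{Var}\,E$.

Out of equilibrium it gives necessary conditions for negativity. When $\gamma\ge0$, a negative heat capacity requires unequal barriers or heat fluctuations above the Einstein value $D=\sigma$. When $\kappa<4$, it also requires a sufficiently flat quasipotential:
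$$C<0\quad\Longrightarrow\quad\beta\sqrt{\mathrm{Var}\,V}<\frac{2R\sqrt\tau}{2-\sqrt\kappa}.$$

The constants in (IV.4)–(IV.5), and the coefficient $\sqrt\kappa/2$ in (IV.6), cannot be improved.

**Theorem IV.4 (sharpness).** *Fix $T$. Each of the following sequences of processes exists, and can be chosen with $\theta=0$ and without loops.*

1. *For $0<\kappa_0<4$, $0\le X\le\kappa_0/2$ and $Y\ge0$, a sequence with*
$$\tau\to1,\quad\kappa\to\kappa_0,\quad\sqrt{D-\sigma}\to X,\quad\beta\delta\sqrt\sigma\to Y,\quad C\to-\frac{(X+Y)^2}{4-\kappa_0}.$$
2. *For $\kappa_0\ge4$, a sequence with all barriers equal and*
$$\tau\to1,\quad\kappa\to\kappa_0,\quad\sigma\to0,\quad D\to0,\quad\max_e|F_e|\to0,\quad C\to-\infty .$$
3. *For $\kappa_0>0$ and either sign, a sequence with $\tau\to1$, $\kappa\to\kappa_0$, $R\to0$, $\beta^2\mathrm{Var}\,V\to1$ and $C\to1\pm\sqrt{\kappa_0}/2$.*

The proof is in Appendices A and B. Part 2 also shows that the largest local dissipation cannot be replaced by its mean. Indeed, $C$ is unbounded below even when $\sigma\tau$, $D\tau$, $\delta$ and all forces are arbitrarily small.

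## V. Illustrations

**Example V.1 (two levels, any driving).** Take states $1$ and $2$ joined by any number of channels, all oriented from $1$ to $2$. The currents add up to zero, so $A=0$. Hence $\gamma=\lambda$, which here is the sum of all rates, and $C\ge-\tau R^2/4$ for every $\kappa$.

The criterion of Theorem III.2 can be made explicit. Let $v=V(2)-V(1)$ and $\rho_i=\rho(i)$. The relation $\sum_{e^-=x}k_eh_e=\sigma$ at $x=1$ reads $\sum(c+j/2)h=\rho_1\sigma$. With (II.4), this gives $\sum ch=\sigma(\rho_1-\rho_2)/2$. Since $U=\tau\chi$, formula (III.3) becomes
$$C=\rho_1\rho_2(\beta v)^2-\tau\Lambda\,\beta v,\qquad\Lambda=\frac\sigma2(\rho_1-\rho_2)-\beta\sum\Delta j .\tag{V.1}$$
This is a form of the two-level product formula of [3]. So $C<0$ exactly when $\beta v$ lies strictly between $0$ and $\tau\Lambda/(\rho_1\rho_2)$. The minimum over landscapes is
$$\min C=-\frac{\tau^2\Lambda^2}{4\rho_1\rho_2}.\tag{V.2}$$
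In the double-channel model of [5] both barriers vanish. Its negative heat capacity is therefore never below $-\tau(D-\sigma)/4$.

**Example V.2 (weak driving).** On a fixed graph, let the rates depend smoothly on an amplitude $\varepsilon$, with all $F_e=0$ at $\varepsilon=0$. Then $F=O(\varepsilon)$, while $\sigma$ and $\kappa$ are $O(\varepsilon^2)$.

Write $h=F+\nabla W$, with $W=\chi+\log\rho-\theta$. Stationarity gives $\sum_{e^-=x}k_e(e^{-F_e}-1)=0$, and therefore
$$-LW(x)=\sum_{e^-=x}k_e\big(F_e+e^{-F_e}-1\big)-\sigma=O(\varepsilon^2).$$
Thus $h-j/c=O(\varepsilon^2)$, and
$$D-\sigma=\sum c\,(h-j/c)^2+\sum(jF-j^2/c)=O(\varepsilon^4).$$
By (IV.5), uniformly over all landscapes,
$$C\ge-\mathrm{const}\cdot\varepsilon^2\ \text{ in general},\qquad C\ge-\mathrm{const}\cdot\varepsilon^4\ \text{ for equal barriers}.$$
Formula (V.2) shows that both orders are attained: take two channels with different barriers for the first, and equal barriers with $\rho_1\ne\rho_2$ for the second.

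A given landscape with nonconstant energy has $C>0$ at weak enough driving [6]. That statement is thus not uniform in the landscape, and the two exponents measure the failure. The ladder of [5] is of the first type, since its thermal jumps have barrier $\Delta$ and its switching has barrier zero.

**Example V.3 (interacting spins).** The number $\kappa$ typically grows with the volume, but $\gamma$ need not deteriorate. Take $N$ spins, each of which flips through any number of driven channels. Let $k_i(x)$ be the total rate for flipping spin $i$, and let $x^i$ be the flipped configuration. Assume that
$$\Big|\log\frac{k_i(x^l)}{k_i(x)}\Big|\le J_{il}=J_{li}\qquad(i\neq l).$$
Appendix C proves that
$$\gamma\ \ge\ \gamma_0:=\frac12\min_{i,x}\Big[k_i(x)+3k_i(x^i)-\sum_{l\ne i}k_l(x)\big(e^{3J_{il}}-1\big)\Big].\tag{V.3}$$
This involves neither the stationary distribution nor the affinities of the channels. If $\gamma_0>0$, the specific heat satisfies
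$$\frac CN\ \ge\ -\frac1{4\gamma_0}\left(\sqrt{\frac{D-\sigma}N}+\beta\delta\sqrt{\frac\sigma N}\right)^2 .$$

Suppose in addition that the rates, heats, barriers and number of channels per spin are bounded, that the interaction has finite range on a lattice, and that $\gamma_0$ is bounded away from zero. Then the right side is bounded uniformly in $N$. Indeed, $\sigma=O(N)$ and $\tau\le1/\gamma_0$. Applying the Poincaré inequality twice gives $\mathcal E(\chi)\le\beta^2\tau^2\mathcal E(\mathcal P)=O(N)$, so that
$$D\le2\beta^2\sum cq^2+2\mathcal E(\chi)=O(N).$$

## VI. Conclusion

The anticorrelation between excess heat and occupation identified in [5] has two sources. The first is limited by the excess heat fluctuations $D-\sigma$ and by the spread of the barriers. On its own, it makes $C$ negative exactly on an ellipsoid of energy landscapes, and never below $-R^2/4\gamma$. The second is the failure of the dynamics to contract the Dirichlet form. It is impossible while the local entropy production per relaxation time stays below $4k_B$. Above that value it can make the heat capacity arbitrarily negative.

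We have treated finite state spaces and a single bath. Saturation of (IV.5) is established for $\sqrt{\tau(D-\sigma)}\le\kappa/2$, and a better bound may exist outside that range.

## Appendix A: A ring that saturates the bounds

We prove Theorem IV.4, first allowing internal entropies and one loop. Fix $n\ge2$, $\kappa_0>0$, $0\le X\le\kappa_0/2$ and $Y\ge0$. Unless stated otherwise, limits are taken as $p\downarrow0$ at fixed $n$.

**The model.** The states form the ring $\mathbb Z_{2n}$. The two wells $0$ and $n$ have probability $m=\frac12-(n-1)p$ each, and every other state has probability $p$. Every transition $i\to i+1$ has conductance and current
$$c=n/8,\qquad j=\sqrt{\kappa_0cp}.$$
At the well $n$ we add a loop with conductance $1/p$ and current $\sqrt{X/p}$.

The rates $k_e=(c_e+j_e/2)/\rho(e^-)$ are positive for small $p$, and they have $\rho$ as stationary distribution. We take $\theta=0$ and $q_e=T\log(k_e/k_{\bar e})$. The barrier is $-\Delta_0$ on the arc from $0$ to $n$, it is $+\Delta_0$ on the other arc, and it is zero on the loop, where $\Delta_0=YT/(4j)$. Through (II.1), these data define the rates at all temperatures. Adding a constant to all barriers would change none of the quantities below.

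All forces are $O(\sqrt p)$, with $F_e=(j_e/c_e)(1+O(p))$. Hence $s\to\kappa_0$ outside the wells, $s(0)\to0$ and $s(n)\to2X$. Also $\bar\Delta=0$. Therefore
$$s_{\max}\to\kappa_0,\qquad\sigma\to X,\qquad\beta^2\delta^2\sigma=2n\,jF\beta^2\Delta_0^2\to Y^2 .$$

**Two test functions.** For $0\le i\le n$, define
$$g_0(\pm i)=\frac{2i}n-1,\qquad g_1(\pm i)=\pm\frac j{nc}\,i(n-i).$$
Both are centered, with $\mathcal E(g_0)=1$ and $\mathcal E(g_1)=O(p)$. Direct computation gives the following.

- $Sg_0$ equals $-1/(2m)$ at $0$ and $1/(2m)$ at $n$, and it vanishes elsewhere.
- $Ag_0$ vanishes at the wells and equals $\pm2j/(np)$ inside the two arcs.
- $Sg_1=Ag_0$.

Consequently
$$\|Sg_0\|^2\to1,\qquad\|Ag_0\|^2=\kappa_n:=\kappa_0\frac{n-1}n,\qquad\langle Sg_0,Ag_0\rangle=0 .$$
Moreover $\|Ag_1\|\to0$, by Lemma IV.2.

For $g=g_0+\alpha g_1$ we thus have $Sg=Sg_0+\alpha Ag_0$, and $-Lg=Sg_0+(\alpha-1)Ag_0+o(1)$ in norm. It follows that
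$$\mathcal B(g)\to1+\alpha(\alpha-1)\kappa_n,\qquad\|Lg\|^2\to1+(\alpha-1)^2\kappa_n .\tag{A.1}$$

**The relaxation time.** First, $\tau\ge\mathrm{Var}\,g_0/\mathcal E(g_0)\to1$.

For the converse, take any function $u$ and put $u_0=\frac12[u(0)+u(n)]$. The Cauchy–Schwarz inequality along the arcs gives
$$\tfrac14[u(n)-u(0)]^2\le\mathcal E(u),\qquad[u(i)-u_0]^2\le16\,\mathcal E(u)\quad\text{for all }i .$$
So $\mathrm{Var}\,u\le\langle(u-u_0)^2\rangle\le(1+32np)\,\mathcal E(u)$. Hence $\tau\to1$ and $\kappa\to\kappa_0$.

**The linear term.** Write $h=F+\nabla W$ with $W$ centered. The product $cF$ is constant along the ring, so $\sum_{e^-=x}c_eF_e=0$ at every state. This has three consequences:
$$-LW=s-\sigma,\qquad D=\sum cF^2+\mathcal E(W),\qquad\sum ch\nabla g_0=\mathcal E(W,g_0).$$

Put $r=W-Xg_0$. Using $Ag_0=Sg_1$,
$$\mathcal E(r)=\langle r,-Lr\rangle=\langle r,\ s-\sigma-XSg_0\rangle+X\,\mathcal E(r,g_1).$$
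The function $s-\sigma-XSg_0$ is bounded and tends to zero at both wells, so its norm tends to zero. Since $\|r\|^2\le\tau\mathcal E(r)$ and $\mathcal E(g_1)\to0$, we obtain $\mathcal E(r)\to0$.

Also $\sum cF^2-\sigma=O\big(\sum cF^4\big)\to0$. Therefore $D-\sigma\to X^2$ and $\sum ch\nabla g_0\to X$.

The barriers contribute $-\beta\sum\Delta j\nabla g_0=4\beta\Delta_0j=Y$ to $\ell(g_0)$. Lemma IV.1 gives $\ell(g_1)\to0$. Altogether,
$$\ell(g)\to X+Y .\tag{A.2}$$

**Choice of landscape.** By (III.4) we can arrange $U=\zeta g$ for any real $\zeta$, without changing $\tau$, $\kappa$, $\sigma$, $D$, $\delta$ or the forces. For $\alpha=\frac12$, equations (III.3), (A.1) and (A.2) give
$$C\to\zeta^2\Big(1-\frac{\kappa_n}4\Big)-\zeta\,(X+Y).$$
In each case below, the required sequence is obtained by a diagonal choice.

1. For $\kappa_0<4$, take $\zeta=2(X+Y)/(4-\kappa_n)$. The limit is $-(X+Y)^2/(4-\kappa_n)$. Now let $n\to\infty$.
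2. For $\kappa_0>4$, take $X=Y=0$ and $n$ so large that $\kappa_n>4$. Now let $\zeta\to\infty$. The case $\kappa_0=4$ follows by letting $\kappa_0\downarrow4$.
3. Take $X=Y=0$, and this time $\alpha=1\pm\kappa_n^{-1/2}$ and $\zeta=1/\sqrt2$. Then $\beta^2\mathrm{Var}\,V=\|LU\|^2\to1$ and $C\to1\pm\sqrt{\kappa_n}/2$. Now let $n\to\infty$.

## Appendix B: Removing internal entropies and loops

Take any model of Section II at a given temperature. For large $M$, put $\nu_x=\lceil Me^{\theta(x)}\rceil\ge2$. The change of landscape
$$G=T(\log\nu-\theta-\log M)$$
turns $\theta$ into $\log\nu$ plus a constant. It tends to zero as $M\to\infty$, so it changes $C$ and $\mathrm{Var}\,V$ arbitrarily little. We may therefore assume that $\theta=\log\nu$.

Replace each state $x$ by $\nu_x$ copies, and define the transitions as follows.

- A transition $e$ from $x$ to $y\ne x$ becomes a transition from each copy of $x$ to each copy of $y$, with rate $k_e/\nu_y$ and heat $q_e$.
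- A loop transition $e$ at $x$ becomes a transition from each copy of $x$ to each other copy, with rate $k_e/(\nu_x-1)$ and heat $q_e$.
- We add jumps between distinct copies of the same state, with zero heat and a large constant rate $\Gamma$.

The new process has no loops and satisfies (II.1) with $\theta=0$. At every temperature, its projection onto $K$, together with the released heat, is the old process.

The stationary distribution is uniform over copies, and the added jumps carry no current. Hence $V$, $C$, $\sigma$, $D$, $\delta$, $s$ and the nonzero forces are unchanged.

On functions of $x$ alone, $S$ acts as before. On their orthogonal complement it is at least $\Gamma$. So $\tau$ and $\kappa$ are unchanged once $\Gamma\ge\lambda$. This completes the proof of Theorem IV.4. ∎

## Appendix C: Spin systems

We prove (V.3) by a discrete Bakry–Émery computation. A superscript $l$ denotes evaluation at $x^l$. Put $\nabla_iu=u^i-u$ and $a_i=\nabla_ig$. Then $2\mathcal E(g)=\sum_i\langle k_ia_i^2\rangle$.

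Since $\langle L(k_ia_i^2)\rangle=0$, we have
$$-2\mathcal B(g)=\sum_{i,l}\langle H_{il}\rangle,\qquad H_{il}=k_ia_i\nabla_i(k_la_l)-\tfrac12k_l\nabla_l(k_ia_i^2).$$
For the diagonal terms, $a_i^i=-a_i$ gives
$$H_{ii}=-\tfrac12k_i\,(k_i+3k_i^i)\,a_i^2 .$$

For $l\ne i$, put $y=k_l^i/k_l$, $z=k_i^l/k_i$ and $\eta=e^{J_{il}}$. Using $a_l^i=a_l+a_i^l-a_i$,
$$\frac{H_{il}}{k_ik_l}=(y-1)a_ia_l+y\,a_ia_i^l-\frac z2(a_i^l)^2+\Big(\frac12-y\Big)a_i^2 .$$
Maximize the right side over $a_i^l$, and use $y,z\in[1/\eta,\eta]$:
$$\begin{aligned}\frac{H_{il}}{k_ik_l}&\le(y-1)a_ia_l+\tfrac12\big[(y-1)^2+y^2(z^{-1}-1)\big]a_i^2\\&\le\frac{\eta-1}2\Big[a_i^2+a_l^2+(\eta-1+\eta^2)\,a_i^2\Big].\end{aligned}$$
Now sum over ordered pairs, exchanging $i$ and $l$ in the term with $a_l^2$. The coefficient of $k_ik_la_i^2$ becomes $\frac12(\eta-1)(\eta^2+\eta+1)=\frac12(\eta^3-1)$. Hence
$$2\mathcal B(g)\ge\gamma_0\sum_i\langle k_ia_i^2\rangle=2\gamma_0\,\mathcal E(g).\qquad∎$$
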